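# Tail approximations of integrals of nondifferentiable Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of $P(\int_T e^{\sigma f(t)}dt>b)$ as $b\to\infty$ for a homogeneous Gaussian random field $f$ on a compact Jordan measurable set $T\subset\mathbb R^d$, without assuming differentiability. The only local requirement on the covariance $C$ is that $1-C$ has a nondegenerate scaling limit at the origin. This covers Pickands' condition $1-C(t)\sim|t|^\alpha$ for every $\alpha\in(0,2]$ and every $d$, together with its anisotropic and regularly varying versions.

The proof has three steps: 1. the free energy that governs the shape of a high peak has a unique, nondegenerate minimizer up to translation; 2. the integer moments of the integral are evaluated by Laplace's method; 3. Ehrhard's inequality converts the moments into the tail.

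## 1. Introduction

Let $f$ be a homogeneous Gaussian random field with mean zero, unit variance and covariance function $C$. Let $T\subset\mathbb R^d$ be compact and fix $\sigma>0$. We determine
$$P(I>b),\qquad I=\int_Te^{\sigma f(t)}\,dt,$$
up to a factor $1+o(1)$ as $b\to\infty$.

The variable $I$ is the conditional mean count of a log-Gaussian Cox process, the limiting value of a large portfolio of log-normal assets, and the integrated variance in log-normal volatility models. Many fields used in these models, such as those with exponential covariance, have no derivative.

For the supremum of $f$, roughness is no obstacle. If $1-C(t)\sim|t|^\alpha$, then $P(\sup_Tf>u)$ is asymptotic to a constant times $u^{2d/\alpha-1}e^{-u^2/2}$ for every $\alpha\in(0,2]$; see Pickands [17] and Piterbarg [19].

For the integral, exact asymptotics have required smoothness. Liu [11] obtained them for three times differentiable fields. Liu and Xu added a mean function [12], approximated the density [13], and treated twice differentiable fields [14]. They name the nondifferentiable case as an open direction in [14], noting that only Brownian motion [21] had been analyzed. For rough fields there are simulation algorithms [15] and logarithmic asymptotics in a small-parameter regime [8], but to our knowledge the exact tail has remained unknown.

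We determine it for every homogeneous field with a nondegenerate local scaling limit. Under Pickands' condition the tail is a constant times $u^{d/\alpha+d/2-1}e^{-u^2/2}$, where $u$ is the Cameron–Martin distance to the event. For $\alpha<2$ this power differs from that of the supremum. Nonhomogeneous fields and fields without a scaling limit are not treated.

The strategy is to write $EI^n$ as the partition function of $n$ attracting particles and apply Laplace's method for empirical measures, in the tradition of [1, 3]. The main difficulty is that the limiting free energy is not convex, while the method needs a unique and nondegenerate minimizer. For convex interactions one can use displacement convexity [16]. For $d=1$ and interaction $|x|^\alpha$ with $\alpha<1$, the Euler–Lagrange equation is the fractional Gelfand equation, for which Lanz and Lenzmann [9] proved uniqueness and nondegeneracy. We handle the general case in Fourier space by combining two known ideas. One is the majorant principle with its equality case, as used by Lenzmann and Sok [10] and by Bugiera, Lenzmann and Sok [4]. The other is Ginibre's correlation inequality [7].

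Section 2 gives the conditions and the results we quote. Section 3 states the main theorem and its three steps, which are proved in Sections 4–6. The lemmas are in the Appendix.

## 2. Some useful existing results

### 2.1. Preliminaries and technical conditions

We assume the following.

**(C1)** $f$ is a homogeneous Gaussian field on $\mathbb R^d$ with continuous paths, mean zero and covariance $C$, with $C(0)=1$.

**(C2)** $T$ is compact and Jordan measurable, its Lebesgue measure $\operatorname{mes}(T)$ is positive, and $C(s-t)<1$ for distinct $s,t\in T$.

**(C3)** There are invertible matrices $A_r$ and a continuous function $\gamma$, positive off the origin, such that for every $x$
$$\gamma_r(x):=r\,(1-C(A_rx))\to\gamma(x)\qquad\text{as }r\to\infty .$$

The last part of (C2) is not listed in [11], but it is needed there too, to exclude periodic fields observed over several periods. Condition (C3) holds with $A_r=r^{-1/\alpha}\mathrm{Id}$ if $1-C\sim\gamma$ at the origin and $\gamma$ is homogeneous of degree $\alpha\in(0,2]$. It also allows slowly varying factors, and different exponents in different directions, as in $1-C(t)\sim\sum_i|t_i|^{\alpha_i}$.

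Throughout, $r$ is large, and $c,M$ are positive constants that may change from line to line. We write $\mu(h)=\int h\,d\mu$ and $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, and identify a measure with its density. Relative entropy is denoted by $\mathrm{KL}$, and $\operatorname{Ent}(\mu)=\int\mu\log\mu$, which is $+\infty$ if there is no density.

The set $T-T$ is a neighborhood of $0$. Hence for some $\varepsilon_0>0$ we have $C<1$ off the origin on $T^+=\{t:\operatorname{dist}(t,T-T)\le\varepsilon_0\}$. Put $T_r=A_r^{-1}T$ and $D_r=A_r^{-1}T^+$.

Each $e^{-\gamma_r}$ is the characteristic function of a compound Poisson law. So the convergence in (C3) is locally uniform, and
$$\gamma(x)=\tfrac12x^\top Qx+\int(1-\cos\xi\cdot x)\,m(d\xi)$$
with $Q\ge0$ and a symmetric Lévy measure $m$. By Lemma 1, $\operatorname{mes}\{\gamma\le\lambda\}$ is proportional to $\lambda^\kappa$ for some $\kappa>0$. In the homogeneous case $\kappa=d/\alpha$.

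For a probability measure $\mu$ define the energy and the free energy by
$$\mathcal E(\mu)=\iint\gamma(x-y)\,\mu(dx)\mu(dy),\qquad F(\mu)=\operatorname{Ent}(\mu)+\tfrac12\mathcal E(\mu),$$
with $F=\infty$ if $\mathcal E=\infty$. Let $F^*=\inf F$. A subscript $r$ means that $\gamma$ is replaced by $\gamma_r$, and $F_r^*$ is the infimum of $F_r$ over probability measures on $T_r$.

The map $\Gamma(x)=(Q^{1/2}x,\ \xi\mapsto e^{i\xi\cdot x}-1)$ takes values in the real Hilbert space $\mathbb R^d\oplus L^2(m;\mathbb C)$ and satisfies $\|\Gamma(x)-\Gamma(y)\|^2=2\gamma(x-y)$. There is a similar map $\Gamma_r$ for $\gamma_r$. Thus $\sqrt\gamma$ and $\sqrt{\gamma_r}$ are subadditive, and both $\gamma$ and $\gamma_r$ satisfy
$$\gamma(x+y)\le2\gamma(x)+2\gamma(y),\qquad\gamma(x)\le M(1+|x|^2).\tag{1}$$
For measures of finite energy put
$$\|\mu-\nu\|^2=\|\mu(\Gamma)-\nu(\Gamma)\|^2=-\iint\gamma(x-y)\,(\mu-\nu)(dx)(\mu-\nu)(dy).$$
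Let $\nu$ live on a set $D$, let $\pi\propto e^{-\gamma*\nu}1_D$, and let $g=-\log\int_De^{-\gamma*\nu}-\frac12\mathcal E(\nu)$. Expanding the square gives, for $\mu$ on $D$,
$$\tfrac12\mathcal E(\mu)=g-\mu(\log\pi)-\tfrac12\|\mu-\nu\|^2,\qquad F(\mu)=g+\mathrm{KL}(\mu|\pi)-\tfrac12\|\mu-\nu\|^2.\tag{2}$$
In particular,
$$F(\pi)\le g\le F(\nu),\qquad F(\nu)-F(\pi)=\mathrm{KL}(\nu|\pi)+\tfrac12\|\pi-\nu\|^2.\tag{3}$$
So if $\nu$ minimizes $F$ on $D$, then $\nu=\pi$ and $g=F(\nu)$. The same identities hold for $\gamma_r$.

### 2.2. Some related existing results

**Proposition 1** (Ehrhard [6]; see [2, Section 4.4]). *If $\mathcal L$ is a continuous convex functional on the continuous functions on $T$, then $\mathcal L(f)$ has the law of $G(Z)$, where $Z$ is standard normal and $G$ is convex and nondecreasing.*

**Proposition 2** (Pinelis and Sakhanenko [18]). *Let $Y_i$ be i.i.d. centered vectors in a separable Hilbert space with $E\|Y_1\|^j\le\frac12j!\,vM^{j-2}$ for all $j\ge2$. Then*
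$$P\Big(\Big\|\sum_{i\le n}Y_i\Big\|\ge t\sqrt n\Big)\le2\exp\Big\{-\frac{t^2}{2(v+Mt/\sqrt n)}\Big\}.$$

We also use the upper bound in Sanov's theorem for weakly closed sets [5, Theorem 6.2.10]. Finally, an infinitely divisible law has a finite moment of order $k>0$ if and only if its Lévy measure restricted to $\{|\xi|>1\}$ does [20, Theorem 25.3].

## 3. Main result

For $v\ge0$ let
$$\ell(v)=\sup_\mu\Big\{\sigma v\Big(\iint C(s-t)\,\mu(ds)\mu(dt)\Big)^{1/2}-\operatorname{Ent}(\mu)\Big\},$$
where $\mu$ ranges over probability measures on $T$. By the Gibbs variational principle, $e^{\ell(v)}$ is the maximum of $\int_Te^{\sigma h}$ over the Cameron–Martin ball of radius $v$. The function $\ell$ is convex, and its slope tends to $\sigma$ (Section 6).

By Theorem 2 below, $F$ has a unique even minimizer $\rho$. Let $V=\gamma*\rho$. Let $\mathcal K$ be the self-adjoint operator on the mean-zero functions in $L^2(\rho)$ given by
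$$\rho(\phi\,\mathcal K\phi)=-\iint\gamma(x-y)\phi(x)\phi(y)\,\rho(dx)\rho(dy).$$
Its eigenvalues are summable and satisfy $1=\lambda_1=\dots=\lambda_d>\lambda_{d+1}\ge\dots\ge0$. Put
$$\Theta=\big[\det\rho(\nabla V\,\nabla V^\top)\big]^{1/2}\prod_{k>d}(1-\lambda_k)^{-1/2}\in(0,\infty).$$
This constant depends only on $\gamma$.

**Theorem 1.** *Assume* (C1)–(C3). *For large $b$, let $u$ be the solution of $\ell(u)=\log b$. Then, as $b\to\infty$,*
$$P\Big(\int_Te^{\sigma f(t)}dt>b\Big)=(1+o(1))\,H\operatorname{mes}(T)\,|\det A_{\sigma u}|^{-1}u^{d/2-1}e^{-u^2/2},$$
*where $H=(2\pi)^{-(d+1)/2}\sigma^{-d/2}\,\Theta$.*

Given one more term of the covariance, the threshold solves an explicit equation.

**Corollary 1.** *Assume in addition that $C(t)=1-\gamma(t)+C_2(t)+o(|t|^{2\alpha})$ as $t\to0$, where $\gamma$ and $C_2$ are continuous and homogeneous of degrees $\alpha$ and $2\alpha$. Let $\kappa=d/\alpha$ and $\bar C_2=\iint C_2(x-y)\rho(dx)\rho(dy)$. Let $v$ be the large solution of $e^{-F^*}(\sigma v)^{-\kappa}e^{\sigma v}=b$. Then*
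$$P(I>b)=(1+o(1))\,H\sigma^\kappa e^{(\bar C_2-\kappa^2)/(2\sigma^2)}\operatorname{mes}(T)\,v^{\kappa+d/2-1}e^{-v^2/2}.$$

**Remark 1** (Ornstein–Uhlenbeck process). Let $d=1$ and $C(t)=e^{-|t|}$. The equations $V''=2\rho$ and $\rho\propto e^{-V}$ give $\rho=\frac14\operatorname{sech}^2(x/2)$, so $F^*=-1$, $\rho(V'^2)=1/3$ and $\bar C_2=\pi^2/3$. The eigenfunctions of $\mathcal K$ are the Legendre polynomials in $\tanh(x/2)$, with $\lambda_k=2/(k(k+1))$. Hence $\Theta=1$ and
$$P(I>b)\sim\frac{\operatorname{mes}(T)}{2\pi}\,e^{(\pi^2-3)/(6\sigma^2)}\sqrt{\sigma v}\;e^{-v^2/2},\qquad\frac{e^{1+\sigma v}}{\sigma v}=b.$$

**Remark 2** (smooth fields). If $\gamma=|x|^2/2$, then $\rho$ is standard normal, $F^*=-\frac d2\log2\pi$ and $\Theta=1$. When $C$ is four times continuously differentiable, Corollary 1 gives the threshold and the rate of [11, Theorem 1], with the constant
$$(2\pi)^{-(d+1)/2}\exp\Big\{\frac{2\sum_{i,j}\partial^4_{iijj}C(0)-d^2}{8\sigma^2}\Big\}.$$
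For $d=1$ this is the constant of [11]. For $d\ge2$, the term $\sum_i\partial^4_{iiii}C(0)$ in [11], which is not rotation invariant, must be replaced by $\sum_{i,j}\partial^4_{iijj}C(0)$. The mixed terms are omitted in the fourth-moment computation of Lemma 4 there.

The proof also accommodates the mean functions with a nondegenerate interior maximum that appear in [14].

**Corollary 2.** *Assume* (C1)–(C3). *Let $\tau$ be continuous on $T$ and negative except at an interior point $t_*$, with $\tau(t_*+t)=-\frac12t^\top\Omega t+o(|t|^2)$ and $\Omega$ positive definite. Let $\Sigma$ be the covariance matrix of $\rho$. Then Theorem 1 holds for $\int_Te^{\sigma f+\tau}$, with the same $u$ and with $\operatorname{mes}(T)$ replaced by*
$$(2\pi\sigma/u)^{d/2}(\det\Omega)^{-1/2}\exp\Big\{-\frac u{2\sigma}\operatorname{tr}(\Omega A_{\sigma u}\Sigma A_{\sigma u}^\top)\Big\}.$$

Informally, given $I>b$, the measure $e^{\sigma f(t)}dt/I$ concentrates near a uniform point of $T$, at scale $A_{\sigma u}$ and with profile $\rho$. The first $d$ eigenfunctions of $\mathcal K$ move this peak and the others deform it. For a smooth field the deformations do not contribute to $\Theta$. For $\alpha<2$ infinitely many of them do, so no finite Taylor expansion can capture the constant.

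The proof of Theorem 1 has three steps, each stated as a theorem.

### 3.1. Step 1

**Theorem 2.** (i) *$F$ has a minimizer, unique up to translation. One translate $\rho$ is even. It satisfies $\hat\rho>0$, $\mathcal E(\rho)=2\kappa$ and $\rho\propto e^{-V}$, and $V=\gamma*\rho$ is smooth with bounded second derivatives.*

(ii) *$\mathcal K$ is of trace class, $0\le\mathcal K\le1$, and $\partial_1V,\dots,\partial_dV$ form a basis of the kernel of $1-\mathcal K$.*

### 3.2. Step 2

Let $\mathcal D(\mu)=\iint(1-C(s-t))\,\mu(ds)\mu(dt)$. Minimizing over probability measures on $T$, define
$$\psi(r)=\min_\mu\Big\{\operatorname{Ent}(\mu)+\frac r2\mathcal D(\mu)\Big\}=F_r^*-\log|\det A_r|,\qquad\Lambda(p)=\frac{\sigma^2p^2}2-p\,\psi(\sigma^2p).$$

**Theorem 3.** *As the integer $n$ tends to infinity,*
$$EI^n=(1+o(1))\,\Theta\operatorname{mes}(T)\,|\det A_{\sigma^2n}|^{-1}(n/2\pi)^{d/2}e^{\Lambda(n)}.$$

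### 3.3. Step 3

Put $\omega_p=\sigma^2p-\psi(\sigma^2p)-\kappa$. We show in Section 6 that $\omega_{p+1}-\omega_p\to\sigma^2$. So there are integers $n=n(b)$ with $\log b-\omega_n=O(1)$.

**Theorem 4.** *Let $\tau$ be continuous on $T$ and let $I_\tau=\int_Te^{\sigma f+\tau}$. Suppose that $EI_\tau^n=K_ne^{\Lambda(n)}$ with $K_{n+1}/K_n\to1$. Then $n(b)\sim u/\sigma$ and*
$$P(I_\tau>b)=(1+o(1))\,K_{n(b)}\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u}.$$
*Moreover, for real $p$ with $\log b-\omega_p=O(1)$,*
$$\frac{u^2}2=p\log b-\Lambda(p)+\frac{(\log b-\omega_p)^2}{2\sigma^2}+o(1).\tag{4}$$

**Proof of Theorem 1.** By Lemma 1(c), $|\det A_{r'}|\sim|\det A_r|$ whenever $r'\sim r$. So Theorem 3 verifies the hypothesis of Theorem 4 with $\tau=0$, and $n(b)$ may be replaced by $u/\sigma$ in the prefactor. ∎

**Proof of Corollary 1.** Take $A_r=r^{-1/\alpha}\mathrm{Id}$. Then $r(\gamma-\gamma_r)$ converges locally uniformly to $C_2$ and is bounded by $M|x|^{2\alpha}$. Let $\rho_r$ be the minimizers of Lemma 5(b). By Lemma 5(a,b),
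$$F^*+F_r(\rho_r)-F(\rho_r)\le F_r^*\le F_r(\rho)+O(r^{-2}),$$
and both sides equal $F^*-\bar C_2/(2r)+o(1/r)$. Thus $\psi(r)=\kappa\log r+F^*-\bar C_2/(2r)+o(1/r)$.

For $p=v/\sigma$ this gives $\log b-\omega_p\to\kappa$. By (4), $u^2/2=v^2/2-(\bar C_2-\kappa^2)/(2\sigma^2)+o(1)$. Now apply Theorem 1. ∎

## 4. Proof for Theorem 2

By Lemma 2, minimizers exist and have energy $2\kappa$. By (3) and (1), each minimizer satisfies $\mu\propto e^{-\gamma*\mu}\le Me^{-\gamma/2}$. By Lemma 1(b), it has all moments.

**A dual problem.** Call $a:\mathbb R^d\to\mathbb C$ admissible if $a(-\xi)=\overline{a(\xi)}$ and $a-1\in L^2(m)$. Put
$$U_a(x)=\tfrac12x^\top Qx+\tfrac12\int|e^{i\xi\cdot x}-a(\xi)|^2m(d\xi),\qquad L(a)=-\log\int e^{-U_a},\qquad\rho_a=e^{L(a)-U_a}.$$
Since $U_a=\frac12\|\Gamma-(0,a-1)\|^2$, we have $U_a\ge\gamma/2-M$. If $\mu$ has finite second moments and mean $\bar x$, then
$$L(a)+\mathrm{KL}(\mu|\rho_a)=\operatorname{Ent}(\mu)+\mu(U_a)=F(\mu)+\tfrac12\bar x^\top Q\bar x+\tfrac12\|a-\hat\mu\|^2_{L^2(m)}.$$
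This identity has three consequences.

- $L\ge F^*$.
- If $L(a)=F^*$, then $\rho_a$ minimizes $F$ and $\hat\rho_a=a$ $m$-a.e.
- If $\mu$ is a centered minimizer of $F$, then $L(\hat\mu)=F^*$ and $\mu=\rho_{\hat\mu}$.

For $a\ge0$ we have
$$U_a(x)=\tfrac12\|1-a\|^2_{L^2(m)}+\tfrac12x^\top Qx+\int(1-\cos\xi\cdot x)\,a(\xi)\,m(d\xi).\tag{5}$$

**Removal of the phase.** Let $q_a$ be the Fourier transform of $e^{-U_a/3}$, and let
$$N_a(s,s')=q_a(s)\,q_a(s')\,q_a(-s-s').$$
By Lemma 3, $|q_a|\le q_{|a|}$, and $q_{|a|}$ is strictly positive and integrable. Fourier inversion gives $\iint N_a=(2\pi)^{2d}e^{-L(a)}$. Therefore
$$0\le\iint(|N_a|-\operatorname{Re}N_a)\le\iint(N_{|a|}-\operatorname{Re}N_a)\le(2\pi)^{2d}\big(e^{-F^*}-e^{-L(a)}\big).\tag{6}$$

Let $\mu$ be a centered minimizer and $a=\hat\mu$. The right side of (6) vanishes, so $N_a=N_{|a|}$ everywhere and $L(|a|)=F^*$. The continuous function $\chi=q_a/q_{|a|}$ satisfies
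$$|\chi|\le1,\qquad\chi(-s)=\overline{\chi(s)},\qquad\chi(s)\chi(s')\chi(-s-s')=1.$$
Hence $\chi(s)=e^{is\cdot y}$ for some $y$, and $\mu$ is a translate of $\rho_{|a|}$.

**Uniqueness.** It remains to show that two nonnegative minimizers $a_1,a_2$ of $L$ agree $m$-a.e. Put $a=a_1\wedge a_2$ and $h_i=a_i-a$, so that $h_1h_2=0$. By (5) and Lemma 4, for $s_1,s_2\in[0,1]$,
$$\partial_{s_1}\partial_{s_2}L(a+s_1h_1+s_2h_2)=-\iint h_1(\xi)h_2(\xi')\operatorname{Cov}(\cos\xi\cdot x,\cos\xi'\cdot x)\,m(d\xi)m(d\xi')\le0.$$
Here the covariance is taken under $\rho_{a+s_1h_1+s_2h_2}$. Differentiation is justified by $\int h_i(1-\cos\xi\cdot x)\,dm\le M\sqrt{\gamma(x)}$.

It follows that $L(a_1\vee a_2)+L(a)\le2F^*$, so $a$ is also a minimizer. Both $\rho_a$ and $\rho_{a_i}$ have energy $2\kappa$, that is,
$$\rho_a(x^\top Qx)+\int(1-a^2)\,dm=\rho_{a_i}(x^\top Qx)+\int(1-a_i^2)\,dm.$$
By Lemma 4, $\rho_{a+sh_i}(x^\top Qx)$ is nonincreasing in $s$. Since $a\le a_i$, the equality forces $a=a_i$ $m$-a.e.

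Let $\rho=\rho_a$. It is even, and $\hat\rho>0$ by Lemma 3. The function $U=U_{\hat\rho}$ differs from $V$ by a constant.

**Smoothness.** Averaging $\gamma$ over $\{|x|\le1/R\}$ and using Lemma 1(b) gives $m(|\xi|>R)\le MR^{-\beta}$ for $R\ge1$. So $\int_{|\xi|>1}|\xi|^k\hat\rho\,dm<\infty$ for $k=\beta/2$.

Suppose this holds for some $k$. By (5), $\hat\rho$ is a multiple of $q*q$, where $q$ is the bounded density of an infinitely divisible law with Lévy measure $\frac12\hat\rho\,m$. This law has a finite $k$th moment, so
$$\hat\rho(s)\le M\int_{|y|\ge|s|/2}q(y)\,dy\le M|s|^{-k}.$$
The assertion therefore holds for $k+\beta/2$, and by induction for all $k$. Differentiating (5) completes the proof of (i).

**The operator.** We have $\mathcal K=\mathcal R^*\mathcal R$, where $\mathcal R\phi=\rho(\phi\Gamma)$ is Hilbert–Schmidt. So $\mathcal K$ is nonnegative and of trace class. By (2),
$$F(\mu)-F^*=\mathrm{KL}(\mu|\rho)-\tfrac12\|\mu-\rho\|^2.\tag{7}$$
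Taking $\mu=(1+\varepsilon\phi)\rho$ with $\phi$ bounded gives $\mathcal K\le1$.

Since $\partial_jV=\gamma*\partial_j\rho=-\gamma*(\rho\,\partial_jV)$, we have $\mathcal K\partial_jV=\partial_jV$. These functions are linearly independent, because $\rho(x_i\partial_jV)=\delta_{ij}$.

Now let $\mathcal K\phi=\phi$. Then $|\phi|\le M(1+\sqrt\gamma)$, so $\phi$ has all exponential moments under $\rho$. As $\mathcal K$ preserves parity, we may assume that $\phi$ is even or odd.

**Even eigenfunctions.** Suppose that $\phi\ne0$ is even. For real even $h\in L^2(m)$ write
$$\phi_h=\mathcal R^*(0,h)=\int h(\xi)\,(\cos\xi\cdot x-\hat\rho(\xi))\,m(d\xi).$$
Then $\phi=\phi_h$ with $h(\xi)=\rho(\phi\cos\xi\cdot x)$, and $\rho(\phi^2)=\|h\|^2$. Lemma 4 gives $\rho(\phi_{|h|}^2)\ge\|h\|^2$. Since $\|\mathcal R^*\|\le1$, equality holds, and $\tilde\phi=\phi_{|h|}$ satisfies $\mathcal R\tilde\phi=(0,|h|)$ and $\mathcal K\tilde\phi=\tilde\phi$. By (5) and Lemma 4,
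$$\rho(\tilde\phi V)=\tfrac12\rho(\tilde\phi\,x^\top Qx)-\int\hat\rho\,|h|\,dm<0.$$
Let $\mu_\varepsilon\propto e^{\varepsilon\tilde\phi}\rho$. By (7), $F(\mu_\varepsilon)-F^*=O(\varepsilon^3)$. On the other hand, $\mathcal E(\mu_\varepsilon)=2\kappa+2\varepsilon\rho(\tilde\phi V)+O(\varepsilon^2)$, so Lemma 2(c) gives $F(\mu_\varepsilon)-F^*\ge c\varepsilon^2$. This is a contradiction.

**Odd eigenfunctions.** Suppose that $\phi$ is odd. After subtracting a combination of the $\partial_jV$, we may assume $\rho(\phi x)=0$, and we must show that $\phi=0$. We have
$$\phi(x)=\int h(\xi)\sin(\xi\cdot x)\,m(d\xi),\qquad h(\xi)=\rho(\phi\sin\xi\cdot x),\qquad\rho(\phi^2)=\|h\|^2.$$
The function $a_\varepsilon=\hat\rho+i\varepsilon h$ is admissible, and $U_{a_\varepsilon}=U-\varepsilon\phi+\varepsilon^2\|h\|^2/2$. Hence $e^{-L(a_\varepsilon)}=e^{-F^*}+O(\varepsilon^3)$. For each $s$,
$$q_{a_\varepsilon}(s)=q_{\hat\rho}(s)\big(1+i\varepsilon\vartheta(s)+O(\varepsilon^2)\big),\qquad\vartheta(s)=\frac1{3q_{\hat\rho}(s)}\int\phi(x)\sin(s\cdot x)\,e^{-U(x)/3}dx.$$
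Divide (6) by $\varepsilon^2$ and apply Fatou's lemma. This gives
$$\iint N_{\hat\rho}(s,s')\,\big(\vartheta(s)+\vartheta(s')-\vartheta(s+s')\big)^2ds\,ds'=0.$$
So the continuous function $\vartheta$ is additive, and $\vartheta(s)=w\cdot s$ for some $w$. Thus $\phi e^{-U/3}$ and $(w\cdot\nabla U)e^{-U/3}$ have the same Fourier transform, and $\phi=w\cdot\nabla V$. Finally $w=\rho(\phi x)=0$. ∎

## 5. Proof for Theorem 3

Let $r=\sigma^2n$, and let $\mu_n$ be the empirical measure of $x_1,\dots,x_n$. Fubini's theorem and the substitution $t_i=A_rx_i$ give
$$EI^n=e^{\sigma^2n^2/2}|\det A_r|^n\mathcal Z_n,\qquad\mathcal Z_n=\int_{T_r^n}e^{-n\mathcal E_r(\mu_n)/2}dx.$$
We must therefore prove that
$$\mathcal Z_n\sim\Theta\operatorname{mes}(T_r)\,(n/2\pi)^{d/2}e^{-nF_r^*}.\tag{8}$$

Write $\mu^s$ for $\mu$ translated by $-s$, and $d_{BL}$ for the bounded Lipschitz metric. Let $\mathcal A_\delta$ be the translation invariant set of configurations with
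$$|\mathcal E_r(\mu_n)-2\kappa|<\delta\quad\text{and}\quad\inf_sd_{BL}(\mu_n^s,\rho)<\delta.$$
Since $F_r^*\to F^*$ (Lemma 5), Lemma 6 shows that the complement of $\mathcal A_\delta$ is negligible in (8), for any fixed $\delta>0$.

**Fixing the center.** We remove the translation invariance by the Faddeev–Popov device. Let $\eta(x)=(\tanh x^{(1)},\dots,\tanh x^{(d)})$, where $x^{(k)}$ are the coordinates of $x$, and let $J(\mu)=\prod_k\mu(\operatorname{sech}^2x^{(k)})\le1$. For every $\mu$, the map $s\mapsto\mu^s(\eta)$ is a diffeomorphism onto $(-1,1)^d$ with absolute Jacobian $J(\mu^s)$. Fix $\varepsilon\in(0,1)$. Then
$$1=\Big(\frac{\sqrt n}{2\varepsilon}\Big)^d\int J(\mu_n^s)\,1\{|\sqrt n\,\mu_n^s(\eta)|_\infty\le\varepsilon\}\,ds.$$
Insert this in the integral over $T_r^n\cap\mathcal A_\delta$ and translate all points by $-s$. They now lie in $T_r-s$, and $\zeta_n=\sqrt n\,\mu_n(\eta)$ satisfies $|\zeta_n|_\infty\le\varepsilon$.

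Let $\nu_r,\pi_r,g_r$ be as in Lemma 5(d). Given $\delta'>0$, we can choose $\delta$ so that, for large $n$,
$$d_{BL}(\mu_n,\rho)\le\delta'\quad\text{and}\quad\|\mu_n-\nu_r\|_r\le\delta'\qquad\text{on }\mathcal A_\delta\cap\{|\zeta_n|_\infty\le1\}.\tag{9}$$
Indeed, consider a sequence of such configurations with $\delta\to0$ and $n\to\infty$, and shifts $s$ with $\mu_n^s\to\rho$. Then $\rho(\eta(\cdot+s))\to0$, which forces $s\to0$. So $\mu_n\to\rho$, and Lemma 5(c) applies.

Take $\delta'\le\delta_0/2$, with $\delta_0$ from Lemma 7. Take it also so small that (9) puts some point in the unit ball and half of the points in a fixed ball. Then only those $s$ within distance $1$ of $T_r$ contribute, and for them $T_r-s\subset D_r$. By the first identity in (2), the contribution of $\mathcal A_\delta$ to $\mathcal Z_n$ equals
$$\Big(\frac{\sqrt n}{2\varepsilon}\Big)^de^{-ng_r}\int E\big[Y_n;\ x_1,\dots,x_n\in T_r-s\big]\,ds,\tag{10}$$
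where the $x_i$ are now i.i.d. with law $\pi_r$ and
$$Y_n=1_{\mathcal A_\delta}\,J(\mu_n)\,1\{|\zeta_n|_\infty\le\varepsilon\}\exp\Big\{\frac n2\|\mu_n-\nu_r\|_r^2\Big\}.$$
By Lemma 5(d), $e^{-ng_r}\sim e^{-nF_r^*}$.

**The Gaussian limit.** Regress $\Gamma_r$ on $\eta$ under $\pi_r$:
$$\Gamma_r-\pi_r(\Gamma_r)=W_r(\eta-\pi_r(\eta))+\Psi_r.\tag{11}$$
Here $\Psi_r$ is centered and uncorrelated with $\eta$. The linear maps $W_r$ are uniformly bounded, because $\pi_r(\gamma_r)$ is bounded and $\operatorname{Cov}_{\pi_r}(\eta)$ converges to the invertible matrix $\Sigma_\eta=\operatorname{Cov}_\rho(\eta)$.

Let $S_n=n^{-1/2}\sum_i\Psi_r(x_i)$. By Lemma 5(d), on $\{|\zeta_n|_\infty\le\varepsilon\}$ and for large $n$,
$$\big|\sqrt n\,\|\mu_n-\nu_r\|_r-\|S_n\|\big|\le M\varepsilon,$$
with $M$ independent of $\varepsilon$. Together with (9), this gives
$$Y_n\le e^{(\|S_n\|+M)^2/2}\,1\{\|S_n\|\le\delta_0\sqrt n\}.$$
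By the tail bound in Lemma 7, the right side is uniformly integrable.

By the law of large numbers, $P(\mathcal A_\delta)\to1$ and $J(\mu_n)\to J(\rho)$ in probability. The convergence in Lemma 7 now shows that all limit points of $EY_n$ lie between the two numbers
$$J(\rho)\,P(|\zeta|_\infty\le\varepsilon)\,E\exp\{(\Xi\pm M\varepsilon)_+^2/2\},\tag{12}$$
where $\zeta\sim N(0,\Sigma_\eta)$ and $\Xi^2=\sum_k\theta_kZ_k^2$ are as in that lemma.

**The integral over $s$.** The expectation in (10) is at most $EY_n$. If $T_r$ contains the ball of radius $r^{1/4}$ about $s$, it equals $EY_n-o(1)$ uniformly in $s$, because $P(\max_i|x_i|>r^{1/4})\to0$. Since $\|A_r\|r^{1/4}\to0$ and $T$ is Jordan measurable, the set of such $s$ and the unit neighborhood of $T_r$ both have measure $(1+o(1))\operatorname{mes}(T_r)$. Using (12) and then letting $\varepsilon\to0$, we obtain
$$\frac{\mathcal Z_n}{\operatorname{mes}(T_r)(n/2\pi)^{d/2}e^{-nF_r^*}}\to\frac{J(\rho)}{(\det\Sigma_\eta)^{1/2}}\prod_k(1-\theta_k)^{-1/2}.\tag{13}$$

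**The constant.** By Lemma 7, $\prod_k(1-\theta_k)$ is the determinant of the compression of $1-\mathcal K$ to the orthogonal complement of $\eta_1,\dots,\eta_d$. Let $e_1,\dots,e_d$ be an orthonormal basis of the span of the $\eta_i$. Let $\Pi$ be the projection onto the kernel of $1-\mathcal K$, and put $B_t=1-\mathcal K+t\Pi$ for $t>0$.

By the Schur complement formula, the compression of $B_t$ has determinant $\det B_t\cdot\det(\langle e_i,B_t^{-1}e_j\rangle)$. Letting $t\to0$ gives
$$\prod_k(1-\theta_k)=\prod_{k>d}(1-\lambda_k)\cdot\det(\langle e_i,\Pi e_j\rangle)=\prod_{k>d}(1-\lambda_k)\cdot\frac{J(\rho)^2}{\det\Sigma_\eta\,\det\rho(\nabla V\nabla V^\top)}.$$
The last step uses $\rho(\eta_i\partial_jV)=\rho(\partial_j\eta_i)$. So the limit in (13) is $\Theta$, which proves (8). ∎

**Proof of Corollary 2.** The integrand of $\mathcal Z_n$ acquires the factor $\exp\sum_i\tau(A_rx_i)\le1$, so Lemma 6 still applies. In (10), substitute $A_rs=t_*+w/\sqrt n$.

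The matrices $\sqrt nA_r$ are bounded, and the mean and covariance of $\mu_n$ converge in probability to $0$ and $\Sigma$. Hence, for fixed $w$,
$$\sum_i\tau(A_r(s+x_i))=-\tfrac12w^\top\Omega w-c_r+o_P(1),\qquad c_r=\frac r{2\sigma^2}\operatorname{tr}(\Omega A_r\Sigma A_r^\top).$$
When $Y_n>0$, half of the points lie in a fixed ball. Since $\tau(t)\le-c|t-t_*|^2$ on $T$, the sum is then at most $M-c|w|^2$. By uniform integrability and dominated convergence, Theorem 3 holds for $I_\tau$ with $\operatorname{mes}(T)$ replaced by $(2\pi/n)^{d/2}(\det\Omega)^{-1/2}e^{-c_r}$.

If $r'\sim r$, every limit point $B$ of $A_r^{-1}A_{r'}$ preserves $\gamma$ and Lebesgue measure, by Lemma 1(c). By Theorem 2 it preserves $\rho$, so $B\Sigma B^\top=\Sigma$. Thus $c_{r'}-c_r\to0$, and Theorem 4 applies. ∎

## 6. Proof for Theorem 4

The function $\psi$ is concave, and $\frac12\mathcal D(\mu)$ is a supergradient at $r$ whenever $\mu$ attains $\psi(r)$. Lemma 5(b) therefore gives $r\psi'(r)\to\kappa$. It follows that $\psi(r)\sim\kappa\log r$, that $\omega_{p+1}-\omega_p\to\sigma^2$, and that
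$$\Lambda(p+s)=\Lambda(p)+s\omega_p+\sigma^2s^2/2+o(1)\tag{14}$$
uniformly for bounded $s$.

By Proposition 1, $\log I_\tau$ has the law of $G(Z)$ with $G$ convex and nondecreasing. We have
$$Ee^{nG(Z)}=K_ne^{\Lambda(n)},\qquad\sup_{v\ge0}\{p\ell(v)-v^2/2\}=\Lambda(p),\tag{15}$$
where the second identity follows by exchanging the two suprema. Since $\Lambda(p)\sim\sigma^2p^2/2$ and $\log K_n=o(n)$, the slopes of both $G$ and $\ell$ increase to $\sigma$.

**The function $G$.** Let $z_n=G^{-1}(\omega_n)$. Then $\Delta_n(y)=G(z_n+y)-\omega_n$ converges to $\sigma y$ locally uniformly. Define the convex functions
$$w_n(y)=nG(z_n+y)-z_ny-z_n^2/2-\log EI_\tau^n.$$
By (14) and (15), for every $k\in\mathbb Z$,
$$E\exp\{w_n(Z)+k\Delta_n(Z)\}=e^{-k\omega_n}\,EI_\tau^{n+k}/EI_\tau^n\to e^{\sigma^2k^2/2}.\tag{16}$$
For large $n$ we have $|\Delta_n|\ge\sigma R/2$ outside $[-R,R]$. Comparison with $k\pm1$ thus shows that $\{|Z|>R\}$ contributes at most $M_ke^{-\sigma R/2}$ to (16).

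By (16) with $k=0$ and Jensen's inequality, the $w_n$ are locally uniformly bounded above. By the previous paragraph, their maxima on a large interval are bounded below. So every subsequence has a further subsequence converging locally uniformly to a finite convex function $w$.

Passing to the limit in (16) gives $Ee^{w(Z+k\sigma)}=1$ for all $k\in\mathbb Z$. By Jensen's inequality, $w(k\sigma)\le0$. So $w$ is convex and bounded above on $\mathbb R$, hence constant, and the constant is $0$. Thus $w_n\to0$ locally uniformly.

Let $n=n(b)$ and $z=G^{-1}(\log b)$. Then $z-z_n=(\log b-\omega_n)/\sigma+o(1)$, and $w_n(z-z_n)\to0$ reads
$$\frac{z^2}2=n\log b-\log EI_\tau^n+\frac{(\log b-\omega_n)^2}{2\sigma^2}+o(1).\tag{17}$$

**The function $\ell$.** Let $v_p=\ell^{-1}(\omega_p)$, and put
$$\tilde\Delta_p(y)=\ell(v_p+y)-\omega_p,\qquad\tilde w_p(y)=p\ell(v_p+y)-v_py-v_p^2/2-\Lambda(p).$$
Again $\tilde w_p$ is convex and $\tilde\Delta_p(y)\to\sigma y$ locally uniformly. By (14) and (15),
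$$\tilde w_p(y)-y^2/2+s\tilde\Delta_p(y)\le\sigma^2s^2/2+o(1),$$
uniformly in $y$ and in bounded $s$. Taking $s=y/\sigma$ shows that $\tilde w_p\le o(1)$ locally uniformly.

Let $v_p+y_p$ attain the supremum in (15), so that $\tilde w_p(y_p)=y_p^2/2\ge0$. The last display with small $s$ of either sign gives $\tilde\Delta_p(y_p)\to0$, hence $y_p\to0$. By convexity,
$$\tilde w_p(y)\ge2\tilde w_p(y_p)-\tilde w_p(2y_p-y)\ge-o(1).$$
So $\tilde w_p\to0$ locally uniformly. Evaluating at $y=u-v_p$ proves (4).

Subtracting (4) with $p=n$ from (17) gives $e^{-z^2/2}\sim K_ne^{-u^2/2}$. Also $z\sim u\sim\sigma^{-1}\log b\sim\sigma n$. Since $P(I_\tau>b)=P(Z>z)\sim e^{-z^2/2}/(\sqrt{2\pi}\,z)$, the theorem follows. ∎

## Appendix: Lemmas in Sections 4 and 5

**Lemma 1.** *There are $\beta\in(0,1]$ and $\kappa>0$ with the following properties.*

(a) *$\|A_r\|\le Mr^{-1/2}$ and $\|A_r^{-1}\|\le r^M$.*

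(b) *$\gamma_r\ge c|x|^\beta-M$ on $D_r$, $\gamma\ge c|x|^\beta-M$ on $\mathbb R^d$, and $\gamma\le M|x|^\beta$ for $|x|\le1$.*

(c) *If $r,r'\to\infty$ and $r/r'\to\lambda\in(0,\infty)$, then $A_r^{-1}A_{r'}$ stays bounded. Each limit point $B$ satisfies $\gamma(Bx)=\lambda\gamma(x)$ and $|\det B|=\lambda^\kappa$.*

**Proof.** For $t$ on a small sphere about the origin, (1) gives $cr\le\gamma_r(A_r^{-1}t)\le M(1+|A_r^{-1}t|^2)$. This proves the first bound in (a).

Next, $\gamma_r(A_r^{-1}A_{r'}y)=(r/r')\gamma_{r'}(y)$. If $A_r^{-1}A_{r'}$ were unbounded, we could choose $y\to0$ with $|A_r^{-1}A_{r'}y|=1$. The left side would then stay away from zero while the right side tends to zero. So the matrices are bounded, and their limit points satisfy $\gamma(Bx)=\lambda\gamma(x)$.

Consequently there are $r_0$ and $N\ge2$ such that $\|A_r^{-1}A_{r'}\|\le N$ whenever $r,r'\ge r_0$ and $1/2\le r/r'\le2$. Iteration gives the second bound in (a). Define $\beta$ by $N^\beta=2$, and enlarge $r_0$ so that $\gamma_r\ge c$ on $\{1/N\le|y|\le1\}$ for $r\ge r_0$.

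Let $x\in D_r$ with $|x|\ge1$, and let $t=A_rx$. Put $y_j=A_{r2^{-j}}^{-1}t$ as long as $r2^{-j}\ge r_0$. Then $y_0=x$ and $|y_j|\le N|y_{j+1}|$. There are two cases.

- If $j$ is the first index with $|y_j|<1$, then $|x|\le N^j$ and $\gamma_r(x)=2^j\gamma_{r2^{-j}}(y_j)\ge c2^j$.
- If there is no such index, let $j$ be the last one. Then $|t|\ge c$, so $\gamma_r(x)\ge cr\ge c2^j$, while $|x|\le MN^j$.

In both cases $\gamma_r(x)\ge c|x|^\beta$, and the bound passes to $\gamma$. A limit point $B$ with $\lambda=2$ has $\|B\|\le N$, so $\gamma(x)=2^{-j}\gamma(B^jx)\le M2^{-j}$ for $|x|\le N^{-j}$. This proves (b).

Finally, $\operatorname{mes}\{\gamma\le\lambda\lambda'\}=|\det B|\operatorname{mes}\{\gamma\le\lambda'\}$, and these measures are finite and positive. So $|\det B|$ is a multiplicative, nondecreasing and unbounded function of $\lambda$, and it equals $\lambda^\kappa$ for some $\kappa>0$. ∎

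**Lemma 2.** *Let $\mathcal P_R=\{\mu:\mu(|x|^\beta)\le R\}$, a weakly compact set.*

(a) *$\operatorname{Ent}$ is lower semicontinuous on $\mathcal P_R$. If $\mu_r\to\mu$ weakly, then $\liminf\mathcal E_r(\mu_r)\ge\mathcal E(\mu)$.*

(b) *If $\mu$ lives on $T_r$, then $\mu^s(|x|^\beta)\le M(1+\mathcal E_r(\mu))$ for some $s\in\mathbb Z^d$ within distance $\sqrt d$ of $T_r$. A family of such measures with $F_r$ bounded above lies, after translations, in some $\mathcal P_R$, and has bounded energy and entropy. The analogous statements hold for $F$ on $\mathbb R^d$. Both $F^*$ and $F_r^*$ are attained.*

(c) *With $z=\mathcal E(\mu)/(2\kappa)$, we have $F(\mu)-F^*\ge\kappa(z-1-\log z)$.*

**Proof.** Let $e^{-k}$ be the probability density with $k(x)=|x|^{\beta/2}+\text{const}$. Then $\operatorname{Ent}(\mu)=\mathrm{KL}(\mu|e^{-k})-\mu(k)$, and $\mu\mapsto\mu(k)$ is continuous on $\mathcal P_R$. This gives the first part of (a). The second part holds because $0\le\gamma_r\to\gamma$ locally uniformly.

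For (b), some point $y$ of the support has $\gamma_r*\mu(y)\le\mathcal E_r(\mu)$. Apply Lemma 1(b) and let $s$ be a lattice point nearest to $y$. Since $\operatorname{Ent}(\mu)\ge-\mu^s(k)$, we obtain $F_r\ge\frac12\mathcal E_r-M(1+\mathcal E_r)^{1/2}$. The remaining claims follow by compactness and lower semicontinuity.

For (c), push $\mu$ forward by a matrix $B$ from Lemma 1(c). This gives $F^*\le\operatorname{Ent}(\mu)-\kappa\log\lambda+\frac\lambda2\mathcal E(\mu)$. Take $\lambda=1/z$. ∎

**Lemma 3.** *Let $a$ be admissible and let $q_a^t$ be the Fourier transform of $e^{-tU_a}$, $t>0$. Then $|q_a^t|\le q_{|a|}^t$, and $q_{|a|}^t$ is integrable and strictly positive.*

**Proof.** First restrict $m$ to $\{|\xi|>1/j\}$ and multiply $e^{-tU_a}$ by $e^{-\varepsilon|x|^2}$. The result is a centered Gaussian function, depending on $a$ only through $|a|$, multiplied by $\exp\{t\int_{|\xi|>1/j}\overline{a(\xi)}e^{i\xi\cdot x}m(d\xi)\}$. Expanding this exponential in a power series shows that replacing $a$ by $|a|$ majorizes the Fourier transform. Now let $j\to\infty$ and then $\varepsilon\to0$.

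By (5), $q^t=q_{|a|}^t$ is a positive multiple of a continuous probability density. Also $q^t(0)>0$ and $q^{t+t'}=(2\pi)^{-d}q^t*q^{t'}$. Suppose that $q^t(s)=0$. The convolution identity gives $q^{t'}(s)=0$ for all $t'<t$, and analyticity in $t'$ extends this to all $t'>0$. But $q^t$ is positive on a ball about the origin, so $q^{jt}(s)>0$ for large $j$, a contradiction. ∎

**Lemma 4** (Ginibre's inequality). *Let $a\ge0$ be admissible. Under $\rho_a$, for all $\xi,\xi'$,*
$$\operatorname{Cov}(\cos\xi\cdot x,\cos\xi'\cdot x)\ge0,\qquad\operatorname{Cov}(\cos\xi\cdot x,x^\top Qx)\le0.$$

**Proof.** We follow [7]. Let $U=U_a-U_a(0)$. The first covariance is a positive multiple of
$$\iint(\cos\xi\cdot x-\cos\xi\cdot y)(\cos\xi'\cdot x-\cos\xi'\cdot y)\,e^{-U(x)-U(y)}dx\,dy.$$
Substitute $x=v+w$ and $y=v-w$, and put $k(v)=\sin(\xi\cdot v)\sin(\xi'\cdot v)e^{-2U(v)}$. By (5), the integral becomes a positive multiple of the absolutely convergent integral
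$$\iint k(v)k(w)\exp\Big\{2\int(1-\cos s\cdot v)(1-\cos s\cdot w)\,a(s)\,m(ds)\Big\}dv\,dw.$$
The exponential of a positive semidefinite kernel is positive semidefinite, so this is nonnegative. The second inequality follows from the first, since $(\xi'\cdot x)^2=\lim_{\varepsilon\to0}2\varepsilon^{-2}(1-\cos\varepsilon\xi'\cdot x)$. ∎

We say that $\mu_r\to\rho$ *in energy* if $\mu_r\to\rho$ weakly and $\mathcal E_r(\mu_r)\to2\kappa$.

**Lemma 5.** (a) *If a density satisfies $\mu\le Me^{-c|x|^\beta}$, its normalized restriction $\mu'$ to $\{|x|\le r^{1/4}\}$ satisfies $F_r^*\le F_r(\mu')=F_r(\mu)+O(r^{-2})$.*

(b) *$F_r^*\to F^*$. Any minimizers of $F_r$ on $T_r$ have translates $\rho_r$ that converge to $\rho$ in energy and satisfy $\rho_r\le Me^{-c|x|^\beta}$.*

(c) *If $\mu_r\to\rho$ and $\nu_r\to\rho$ in energy, then $\gamma_r*\mu_r\to V$ pointwise, $\gamma_r*\mu_r\ge\gamma_r/2-M$, and $\|\mu_r-\nu_r\|_r\to0$.*

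(d) *There are densities $\nu_r$ on $D_r$, converging to $\rho$ in energy, such that $\pi_r\propto e^{-\gamma_r*\nu_r}1_{D_r}$ and the constant $g_r$ of* (2) *satisfy $\pi_r\to\rho$ pointwise, $\pi_r\le Me^{-\gamma_r/2}1_{D_r}$, and*
$$|g_r-F_r^*|+\|\pi_r-\nu_r\|_r^2+|\pi_r(\eta)|^2=O(r^{-2}).$$

**Proof.** (a) By (1) and $|\mu\log\mu|\le M\sqrt\mu$, truncation changes $F_r$ by less than any power of $1/r$. By Lemma 1(a), $T_r$ contains a ball of radius $c\sqrt r$, so a translate of $\mu'$ lives on $T_r$.

(c) Under $\mu_r\otimes\mu_r$, the nonnegative variables $\gamma_r(x-y)$ converge in law and their means converge to the mean of the limit. So they are uniformly integrable. Restrict $y$ to a fixed ball of $\mu_r$-mass at least $1/2$ and use (1). This shows that $\gamma_r(x)$ is uniformly integrable under $\mu_r$, and likewise under $\nu_r$. By (1) again, we get the two claims on $\gamma_r*\mu_r$, and $\iint\gamma_r(x-y)\,d\mu_r\,d\nu_r\to2\kappa$. The last claim follows.

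(b) Part (a) with $\mu=\rho$ gives $\limsup F_r^*\le F^*$. By Lemma 2, every weak limit point $\mu$ of suitable translates of the minimizers has $F(\mu)\le\liminf F_r^*$. So $F_r^*\to F^*$, and $\mu$ is a translate of $\rho$ by Theorem 2. Entropy and energy converge separately, since each is lower semicontinuous. Hence suitable translates $\rho_r$ converge to $\rho$ in energy.

The translate of $T_r$ that carries $\rho_r$ meets the unit ball, so it lies in $D_r$. On it, (3) gives $\rho_r=\exp\{F_r^*+\frac12\mathcal E_r(\rho_r)-\gamma_r*\rho_r\}$. Now use (c) and Lemma 1(b).

(d) Let $\nu_r$ be $\rho_r'$, translated by $o(1)$ so that $\nu_r(\eta)=0$. This is possible because $\rho(\eta)=0$. The convergence of $\pi_r$ and its bound follow from (c) and dominated convergence. By (a),
$$F_r(\nu_r)\le F_r^*+O(r^{-2}),\qquad F_r(\pi_r)\ge F_r^*-O(r^{-2}).$$
So (3) bounds $|g_r-F_r^*|$, $\|\pi_r-\nu_r\|_r^2$ and $\mathrm{KL}(\nu_r|\pi_r)$ by $O(r^{-2})$. Pinsker's inequality then bounds $\pi_r(\eta)$. ∎

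**Lemma 6.** *For each $\delta>0$ there is $c>0$ such that, for large $n$,*
$$\int_{T_r^n\setminus\mathcal A_\delta}e^{-n\mathcal E_r(\mu_n)/2}dx\le e^{-n(F^*+c)}.$$

**Proof.** By Lemmas 1(a) and 2(b), at the cost of a factor $n^M$, it suffices to integrate over the configurations in $\mathbb R^{dn}\setminus\mathcal A_\delta$ with $\mu_n(|x|^\beta)\le M(1+\mathcal E_r(\mu_n))$.

Where $\mathcal E_r(\mu_n)>R$, we have $\frac12\mathcal E_r(\mu_n)\ge R/4+c\mu_n(|x|^\beta)-M$. This part contributes at most $e^{-n(R/4-M)}$, which is small enough for a large fixed $R$.

On the rest, $(\mu_n,\mathcal E_r(\mu_n))$ lies in the compact set of pairs $(\mu,e)\in\mathcal P_{M(1+R)}\times[0,R]$ with $|e-2\kappa|\ge\delta$ or $\inf_sd_{BL}(\mu^s,\rho)\ge\delta$. It suffices to prove the bound for a neighborhood of each such pair.

If $\mathcal E(\mu)>e$, then by Lemma 2(a) a small neighborhood contains no configuration when $n$ is large. If $\mathcal E(\mu)\le e$, then $\operatorname{Ent}(\mu)+e/2>F^*$. Otherwise $\mu$ would be a translate of $\rho$ and $e=2\kappa$, by Theorem 2.

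In the second case, let $\mathcal N$ be a closed neighborhood of $\mu$ in $\mathcal P_{M(1+R)}$. Sanov's theorem for the law $e^{-k}$ from the proof of Lemma 2 gives
$$\limsup_n\frac1n\log\operatorname{mes}\{x:\mu_n\in\mathcal N\}\le\sup_{\nu\in\mathcal N}\nu(k)-\inf_{\nu\in\mathcal N}\mathrm{KL}(\nu|e^{-k}).$$
As $\mathcal N$ shrinks, the right side tends to $-\operatorname{Ent}(\mu)$. This gives the required bound. ∎

**Lemma 7.** *Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of the compression of $\mathcal K$ to the orthogonal complement of $\eta_1,\dots,\eta_d$. Then $\theta_1<1$.*

*In the notation of Section 5, $(\|S_n\|,\zeta_n)$ converges in law to $(\Xi,\zeta)$. Here $\Xi^2=\sum_k\theta_kZ_k^2$, the $Z_k$ are standard normal, $\zeta\sim N(0,\Sigma_\eta)$, and $\zeta,Z_1,Z_2,\dots$ are independent. Moreover, there are $\theta<1$ and $\delta_0>0$ such that, for large $n$,*
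$$P(\|S_n\|>t)\le Me^{-t^2/(2\theta)},\qquad0\le t\le\delta_0\sqrt n.$$

**Proof.** If $\theta_1=1$, Theorem 2 yields $w\ne0$ such that $w\cdot\nabla V$ is orthogonal to every $\eta_i$. This is impossible, since $\rho(\eta_i\partial_jV)=\delta_{ij}\,\rho(\operatorname{sech}^2x^{(i)})$.

We have $\langle\Gamma_r(x),\Gamma_r(y)\rangle=\gamma_r(x)+\gamma_r(y)-\gamma_r(x-y)$. By (11), (1) and Lemma 5(d), the kernels
$$\sqrt{\pi_r(x)}\,\langle\Psi_r(x),\Psi_r(y)\rangle\sqrt{\pi_r(y)}$$
converge in $L^2(dx\,dy)$, and their traces converge, by dominated convergence. The limit is the kernel of the compression of $\mathcal K$, conjugated by $\sqrt\rho$. So the eigenvalues $\theta_{k,r}$ of the covariance operator of $\Psi_r$ converge to $\theta_k$ in $\ell^1$.

Also $\|\Psi_r\|\le M(1+\sqrt{\gamma_r})$, so $\pi_r(e^{\|\Psi_r\|})\le M$. Split $S_n=S_n'+S_n''$, where $S_n'$ is the projection onto the first $j$ eigenvectors. Lyapunov's central limit theorem applies to $(S_n',\zeta_n)$, whose two components are uncorrelated; recall that $\sqrt n\,\pi_r(\eta)\to0$. The quantity $E\|S_n''\|^2=\sum_{k>j}\theta_{k,r}$ is small for large $j$, uniformly in large $n$. This proves the convergence in law.

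The exponential moment shows that any orthogonal projection of $\Psi_r$ with second moment at most $v$ satisfies the hypothesis of Proposition 2, with a constant $M$ that depends only on $v$. Choose $\theta'\in(\max(\theta_1,\frac12),1)$ and $\varepsilon_1\in(0,1)$ with $\theta'<(1-\varepsilon_1)^4$. Choose $j$ so that $E\|S_n''\|^2\le\varepsilon_1^2/2$ for large $n$.

Take a finite net of unit vectors $e$ in the span of the first $j$ eigenvectors, of size independent of $n$, such that $\max_e\langle e,S_n'\rangle\ge(1-\varepsilon_1)\|S_n'\|$. If $\|S_n\|>t$, then either $\|S_n''\|\ge\varepsilon_1t$ or $\langle e,S_n'\rangle\ge(1-\varepsilon_1)^2t$ for some $e$. Apply Proposition 2 with $v=\varepsilon_1^2/2$ to the first event and with $v=\theta'$ to the others. For small $\delta_0$ this gives the stated bound. ∎
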